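\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Comp}{\mathit{Comp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Hom}{Hom}

\title{Computads, slices and algebras of subsets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Batanin's theorem that the $n$-computads of a
globular operad form a presheaf topos when its slices below dimension $n$
are strongly regular. Free algebras enter the proof only through their
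universal property. The argument needs no more than that the slices be
coproducts of representable functors, and for normalised operads this
weaker condition is also necessary.

\medskip
\noindent 2020 Math. Subj. Class. 18N30, 18C20
\end{abstract}

\section{Introduction.}

A computad is a system of generators for a higher category, in which the
boundary of a generator may be any composite of lower ones. The notion goes
back to Street \cite{St}, and Batanin defined it for every finitary monad on
globular sets \cite{BatC}. Strict $2$-computads form a presheaf topos
(Schanuel, Carboni and Johnstone \cite{CJ}), while strict $3$-computads do
not (Makkai and Zawadowski \cite{MZ}).

To explain the difference, Batanin \cite{B} attached to a globular operad
$A$ a sequence of monads $\Ps_k$ on $\Set$, its \emph{slices}. His main
result has two parts \cite[Theorems 5.1 and 5.2]{B}. If
$\Ps_0,\dots,\Ps_n$ are strongly regular, then the free algebra functor on
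$n$-computads preserves connected limits and its structure map is
cartesian. Consequently the $(n+1)$-computads form a presheaf topos.

The proof in \cite{B} follows weak pullbacks through Kelly's construction
of free algebras by an infinite sequence of coequalisers. It uses eight
lemmas, Joyal's theory of analytic functors, and the theorem of
\cite{BatEH} that slices are symmetric operads. One of its steps is
incorrect (see Remark \ref{gap}). We know of no other proof of the general
statement; Griffiths \cite{Gr} lists it as a conjecture and announces a
proof. The presheaf property has been established for particular theories
by a detailed study of their cells: by Henry \cite{H} for non-unital strict
computads, by Dean, Finster, Markakis, Reutter and Vicary \cite{DFMRV} for
weak $\omega$-categories, and by Forest and Mimram \cite{FM} for
precategories.

Here we prove both parts of Batanin's result for an arbitrary operad,
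without any construction of free algebras or normal forms for their cells.
The point is to show that decompositions of cells lift uniquely along maps
of computads. Lifts exist because taking fibres is a homomorphism into an
algebra of subsets. They are unique because a cell in a given fibre is
determined by its source and its image in the slice. Preservation of
connected limits then follows by induction on cells.

The first step adapts the classical fact that linear identities pass from
an algebra to its power set \cite{Gau}. The comparison with the slice is
Batanin's idea, as is the final appeal to Artin glueing \cite{CJ}, and our
Lemma \ref{cancel} is a variant of his Lemma 4.7. Unique lifting is a form
of the Conduch\'e property studied in \cite{Gu,FM}. Our Lemma \ref{unique}
is close in spirit to Henry's reduction to top-dimensional cells
\cite[Lemma 2.4.7]{H}, and fibres over the terminal computad are used in
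\cite{H,DFMRV,FM}. None of these lemmas is assumed below.

Our hypothesis is weaker than strong regularity. At the end of the paper we
show that it is the one for which the converse \cite[Theorem 5.3]{B} holds.
That part is not needed for the main result.

\section{Computads.}

An \emph{operad} is a monad $(A,\mu,\epsilon)$ on globular sets with a
cartesian monad morphism to the strict $\omega$-category monad $D$. The
$d$-cells of $A1$ are called \emph{$d$-operations}. We write $s$ for the
source of a cell. We use the following standard facts, which come from the
description of $D$ by trees \cite{BatN}, \cite[Chapter 8]{L}.
\begin{enumerate}
\item[(O1)] $A$ preserves pullbacks, and the naturality squares of $\mu$
and $\epsilon$ are pullbacks.
\item[(O2)] Each $d$-operation $\theta$ has an \emph{arity} $T$, a finite
globular set (pasting scheme) of dimension at most $d$. The $d$-cells of
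$AX$ are the pairs $(\theta,a)$ with $a:T\to X$. For $d\ge1$ the source of
$(\theta,a)$ is $(s\theta,a|_{T^-})$, where $T^-\subseteq T$ is the source
of the scheme; targets are similar.
\item[(O3)] $T^-$ contains all cells of $T$ of dimension less than $d-1$.
The graph formed by the $(d-1)$-cells and $d$-cells of $T$ is a disjoint
union of directed paths, possibly of length zero, and $T^-$ contains the
first vertex of each path.
\end{enumerate}
By (O2), $A$ induces a finitary monad $A_n$ on $n$-globular sets, and
forgetting the $n$-cells gives a functor $\tr$ from $A_n$-algebras to
$A_{n-1}$-algebras. Statements about dimension $n$ involve only $A_n$, so
they apply equally to $n$-operads. We denote the structure map of an
algebra $X$ by $k_X$ and put $\theta(a)=k_X(\theta,a)$.

Let $n\ge1$, let $B$ be an $A_{n-1}$-algebra, and let $\Par B$ be its set of
parallel pairs of $(n-1)$-cells (all pairs, if $n=1$). Given a set $S$ and a
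map $\partial:S\to\Par B$, the \emph{free extension} $B[S]$ is the
$A_n$-algebra with the following universal property. A morphism $B[S]\to Z$
is a morphism $g:B\to\tr Z$ together with a choice, for each $\sigma\in S$,
of an $n$-cell of $Z$ with boundary $g(\partial\sigma)$. It exists because
the monads are finitary \cite{Kelly}. We write $[\sigma]$ for the $n$-cell
of $B[S]$ given by $\sigma$, and call it a \emph{generator}.

The universal property has two immediate consequences. First,
$\tr B[S]=B$. Indeed, $\tr$ has a right adjoint $\mathrm{cosk}$, which adds
exactly one $n$-cell for each parallel pair, so that
\[
\Hom(\tr B[S],B')\cong\Hom(B[S],\mathrm{cosk}\,B')\cong\Hom(B,B').
\]
Second, we may argue by \emph{induction on cells}. Suppose that a set of
$n$-cells of $B[S]$ contains the generators, and contains $\theta(a)$
whenever $\theta$ is an $n$-operation of arity $T$ and it contains $a(c)$
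for all $c\in T_n$. Then it contains every $n$-cell. For together with $B$
it forms a subalgebra, whose inclusion has a section by the universal
property.

\begin{defin}[\cite{BatC,B}]
Put $\Comp_0=\Set$, and let $\F_0$ be the free $A_0$-algebra functor. For
$n\ge1$, an \emph{$n$-computad} $\C=(\C',S)$ consists of an
$(n-1)$-computad $\C'$, a set $S$ and a map $S\to\Par\F_{n-1}\C'$. We put
\[
\Comp_n=\Set\downarrow\Par\F_{n-1},\qquad \F_n\C=(\F_{n-1}\C')[S].
\]
An $\omega$-computad is a sequence of $n$-computads, each identified with
the truncation of the next.
\end{defin}

By induction $\Comp_n$ has a terminal object: take $\C'$ terminal and
$S=\Par\F_{n-1}\C'$.

\section{Slices of globular operads.}\label{slices}

Let $1$ be the terminal $A_{n-1}$-algebra. Since $\Par1$ is a point, we can
form $1[S]$ for any set $S$. It is the free algebra on $S$ among the
$A_n$-algebras with just one cell in each dimension below $n$. So the
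definition in \cite{B} takes the following form.

\begin{defin}
For $n\ge 1$ the \emph{$n$-th slice} of $A$ is the monad
$\Ps_n(S)=(1[S])_n$ on $\Set$. We also put $\Ps_0=A_0$.
\end{defin}

\begin{defin}
A functor to $\Set$ is \emph{familial} if it is a coproduct of
representable functors. A monad on $\Set$ is familial if its underlying
functor is.
\end{defin}

Let $*$ be a one-point set. The summands of a familial functor
$G(S)=\coprod_i S^{K_i}$ are the fibres of $G(S)\to G(*)$. Finite products
of such functors are familial, because $S^K\times S^L=S^{K+L}$.

A monad on $\Set$ is \emph{strongly regular} if it is the monad of a
nonsymmetric operad $O$. Its functor is then $\coprod_m O(m)\times S^m$.
Hence \emph{every strongly regular monad is familial}. The slice $\Ps_0$
always is strongly regular, since $A_0=M\times(-)$ for the monoid $M$ of
$0$-operations.

\begin{example}\label{strict}
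For $A=D$, the algebras of $\Ps_1$ are monoids and those of the higher
slices are commutative monoids. The latter slices are not familial: the
fibre $S^2/\Sigma_2$ has three elements when $S$ has two, so it is not
representable.
\end{example}

\begin{example}
For Gray-categories, $\Ps_1$ and $\Ps_2$ are both the free monoid monad
(for $\Ps_2$ see the introduction of \cite{Gr}).
\end{example}

\begin{example}
By \cite[Section 3]{B}, all slices of free operads and of the operad for
weak $\omega$-categories are strongly regular. So are the slices below
dimension $n$ of the operad for weak $n$-categories.
\end{example}

\section{Subsets and lifting of decompositions.}

The four lemmas of this section contain the work of the proof. Throughout,
$n\ge1$.

\begin{defin}
A morphism of algebras $f:X\to Y$ is a \emph{discrete fibration} if the
square $fk_X=k_Y\,Af$ is a pullback. Equivalently, whenever
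$f(x)=\theta(b)$, there is exactly one $a$ with $fa=b$ and $\theta(a)=x$.
\end{defin}

Let $f:X\to Y$ be a morphism of $A_n$-algebras. Let $R$ be the $n$-globular
set which agrees with $Y$ below dimension $n$, and whose $n$-cells are the
pairs
\[
r=(y,U),\qquad y\in Y_n,\quad U\subseteq f^{-1}(y),
\]
with the source and target of $y$. Put $|r|=U$, and let $\pi:R\to Y$ forget
$U$. For $a:T\to X$ and $b:T\to R$, write $a\in b$ if $fa=\pi b$ and
$a(c)\in|b(c)|$ for all $c\in T_n$.

\begin{lemma}\label{subsets}
If $\tr f$ is a discrete fibration, then $R$ is an $A_n$-algebra, with the
operations of $Y$ below dimension $n$ and with the $n$-operations
\[
\theta(b)=\bigl(\theta(\pi b),\ \{\theta(a)\mid a\in b\}\bigr).
\]
\end{lemma}

\begin{proof}
We write $A$ for $A_n$. The formula defines a globular map $k_R:AR\to R$
with $\pi k_R=k_Y\,A\pi$. So the algebra axioms hold after composing with
$\pi$, and it remains to compare subsets in dimension $n$.

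Let $E$ agree with $X$ below dimension $n$, and let its $n$-cells be the
pairs $(x,r)$ with $r\in R_n$ and $x\in|r|$, with the source and target of
$x$. Let $p:E\to X$ and $q:E\to R$ be the projections; below dimension $n$
they are the identity and $f$. Maps $T\to E$ correspond to pairs $a\in b$.
Hence
\begin{equation}\label{formula}
|k_R(z)|=k_X\,Ap\,\bigl((Aq)^{-1}(z)\bigr)\qquad\text{for } z\in(AR)_n .
\end{equation}
Since $\epsilon$ is cartesian, $(Aq)^{-1}(\epsilon r)=\epsilon(q^{-1}r)$.
Thus $|k_R(\epsilon r)|=p(q^{-1}r)=|r|$, which is the unit axiom.

By (\ref{formula}) there is a map $k_E:AE\to E$ with $pk_E=k_X\,Ap$ and
$qk_E=k_R\,Aq$. The map $(k_E,Aq):AE\to E\times_RAR$ is bijective below
dimension $n$ by hypothesis, and surjective in dimension $n$ by
(\ref{formula}). Therefore it has a section. Since $A$ preserves pullbacks,
it follows that $(Ak_E,A^2q):A^2E\to AE\times_{AR}A^2R$ is surjective.

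Now take $z\in(A^2R)_n$ and put $N=(A^2q)^{-1}(z)$. By this surjectivity,
and because $\mu$ is cartesian,
\[
(Aq)^{-1}(Ak_R(z))=Ak_E(N),\qquad (Aq)^{-1}(\mu z)=\mu(N).
\]
Substituting in (\ref{formula}), we obtain the associativity axiom:
\[
|k_R\,Ak_R(z)|=k_X\,Ak_X\,A^2p\,(N)=k_X\,\mu\,A^2p\,(N)=|k_R(\mu z)|.
\qedhere
\]
\end{proof}

For the rest of the section, $g:B\to B'$ is a discrete fibration of
$A_{n-1}$-algebras, $u:S\to S'$ is a map with $\partial u=g\partial$, and
\[
f:X=B[S]\longrightarrow Y=B'[S']
\]
is the induced morphism of free extensions. The letter $\theta$ denotes an
$n$-operation of arity $T$. The next lemma needs no assumption on slices.

\begin{lemma}\label{exist}
For $\sigma'\in S'$ and $b:T\to Y$ we have
\[
f^{-1}([\sigma'])=\{[\sigma]\mid u\sigma=\sigma'\},\qquad
f^{-1}(\theta(b))=\{\theta(a)\mid fa=b\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{subsets} and the universal property of $Y$, there is a
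morphism $h:Y\to R$ which is the identity on $B'$ and satisfies
\[
h[\sigma']=\bigl([\sigma'],\ \{[\sigma]\mid u\sigma=\sigma'\}\bigr).
\]
The universal property also gives $\pi h=\mathrm{id}$, so
$|hy|\subseteq f^{-1}(y)$ for $y\in Y_n$.

We show that $x\in|hfx|$ for all $x\in X_n$, by induction on cells. This is
clear for generators. If it holds for all $a(c)$ with $c\in T_n$, then
$a\in hfa$, and so $\theta(a)\in|\theta(hfa)|=|hf\theta(a)|$.

Hence $|hy|=f^{-1}(y)$. The first formula is now the definition of $h$, and
the second is the equation $h\theta(b)=\theta(hb)$.
\end{proof}

\begin{lemma}\label{cancel}
Suppose that $\Ps_n$ is familial. Then the map $\sigma\mapsto[\sigma]$ from
$S$ to $\Ps_n(S)$ is injective. Moreover, if $a,a':T\to1[S]$ have the same
composite with $1[S]\to1[*]$ and $\theta(a)=\theta(a')$, then $a=a'$.
\end{lemma}

\begin{proof}
A map $T\to1[S]$ is an element of $\Ps_n(S)^{T_n}$. Let $\alpha:G\to\Ps_n$
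be either the unit $\mathrm{Id}\to\Ps_n$ or the natural transformation
$\theta:\Ps_n^{T_n}\to\Ps_n$. In both cases $G$ is familial, and we must
show that $\alpha$ is injective on each summand $(-)^K$ of $G$.

By the Yoneda lemma, $\alpha$ maps this summand to a summand $(-)^J$ of
$\Ps_n$ by precomposition with some $j:J\to K$. Then
$\Ps_n(j)(\mathrm{id}_J)=j=\alpha(\mathrm{id}_K)$. Lemma \ref{exist},
applied to the morphism $1[J]\to1[K]$ induced by $j$, gives $v\in G(J)$
with $G(j)(v)=\mathrm{id}_K$. This $v$ lies in the summand $(-)^K$, so it
is a map $K\to J$ with $jv=\mathrm{id}_K$. Thus $j$ is surjective, and
precomposition with $j$ is injective.
\end{proof}

Let $w:B[S]\to1[S]$ be the morphism induced by $B\to1$ and the identity
of $S$.

\begin{lemma}\label{unique}
If $\Ps_n$ is familial, then $f$ is a discrete fibration.
\end{lemma}

\begin{proof}
For $x,x'\in X_n$ write $x\sim x'$ if $sx=sx'$ and $wx=wx'$. Call
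$y\in Y_n$ \emph{rigid} if $\sim$ is equality on $f^{-1}(y)$. We first
prove the following claim.
\begin{quote}
\emph{Let $b:T\to Y$ send all $n$-cells to rigid cells. If $fa=fa'=b$ and
$\theta(a)\sim\theta(a')$, then $a=a'$.}
\end{quote}
The composite $X\to1[S]\to1[*]$ factors through $f$, and
$\theta(wa)=\theta(wa')$. So $wa=wa'$ by Lemma \ref{cancel}. The
restrictions of $a$ and $a'$ to $T^-$ have the same composite with $g$, and
by (O2) they have the same value under $s\theta$. Since $g$ is a discrete
fibration, they are equal.

Now walk along the paths of (O3). If $a$ and $a'$ agree on the source of an
$n$-cell $c$, then $a(c)\sim a'(c)$. Both lie over the rigid cell $b(c)$,
so $a(c)=a'(c)$. Hence $a$ and $a'$ agree on the target of $c$ as well.
This proves the claim.

Next, all $n$-cells of $Y$ are rigid, by induction on cells. The cells over
a generator are generators by Lemma \ref{exist}, and $w$ separates
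generators by Lemma \ref{cancel}. The cells over $\theta(b)$ have the form
$\theta(a)$ with $fa=b$, by Lemma \ref{exist}. So the claim shows that
$\theta(b)$ is rigid if all $b(c)$ with $c\in T_n$ are.

The claim therefore applies to every $b$, and gives uniqueness of lifts in
dimension $n$. Existence is Lemma \ref{exist}. Below dimension $n$ we have
$f=g$.
\end{proof}

\begin{remark}\label{gap}
The proof of \cite[Theorem 5.1]{B} asserts that $w$ is injective on
$n$-cells. This is deduced from \cite[Lemma 4.8]{B}, according to which
$A$ preserves injectivity in any fixed dimension. Both statements fail for
$A=D$ and $n=1$. The map from the graph with two vertices and no edges to
the graph with one vertex and no edges is injective on edges. But the
induced functor of free categories, which is $w$, identifies the two
identity arrows. This is why we compare only cells with the same source and
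in the same fibre.
\end{remark}

\section{Computads as presheaves.}

Let $k_n:A_n\F_n\to\F_n$ be the natural transformation formed by the
structure maps of the algebras $\F_n\C$.

\begin{theorem}\label{limits}
If the slices $\Ps_1,\dots,\Ps_n$ are familial, and in particular if they
are strongly regular, then
\begin{itemize}
\item $k_n$ is cartesian;
\item $\Comp_n$ has small connected limits, and $\F_n$ preserves them.
\end{itemize}
\end{theorem}

\begin{proof}
Limits of algebras are computed on the sets of cells. We use that
$\Set$-valued functors preserving connected limits include the constant
functors, and are closed under limits and coproducts.

We argue by induction on $n$. For $n=0$ we have $\F_0=M\times(-)$ and
$k_0=\mu$, so both statements hold. Let $n\ge1$. The first statement says
that $\F_n$ takes every morphism to a discrete fibration. It follows from
the same statement for $\F_{n-1}$ by Lemma \ref{unique}.

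By induction $\Par\F_{n-1}$ preserves connected limits. So the comma
category $\Comp_n$ has connected limits, and its projections
$(\C',S)\mapsto\C'$ and $(\C',S)\mapsto S$ preserve them. Let $Y$ be the
free algebra on the terminal $n$-computad. For a cell $y$ of $Y$, let
$\Phi_y(\C)$ be the set of cells of $\F_n\C$ lying over $y$. Then
\[
(\F_n\C)_d=\coprod_{y\in Y_d}\Phi_y(\C),
\]
so it suffices to show that each $\Phi_y$ preserves connected limits. Below
dimension $n$ this follows from the statement for $\F_{n-1}$, by taking
fibres. In dimension $n$ we use induction on cells.

Let $y=[\sigma']$ be a generator. The map $\sigma\mapsto[\sigma]$ from $S$
to $(\F_n\C)_n$ is injective, since its composite with $w$ is injective by
Lemma \ref{cancel}. So Lemma \ref{exist} identifies $\Phi_y(\C)$ with the
fibre of $S$ over $\sigma'$, and this functor preserves connected limits.

Let $y=\theta(b)$ with $b:T\to Y$. Since $\F_n\C\to Y$ is a discrete
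fibration, $a\mapsto\theta(a)$ is a natural bijection from the set of lifts
$a:T\to\F_n\C$ of $b$ to $\Phi_y(\C)$. In other words,
\[
\Phi_y\cong\lim_{c}\Phi_{b(c)},
\]
where the limit is over the cells $c$ of $T$ and their source and target
maps. If all the $\Phi_{b(c)}$ preserve connected limits, then so
does $\Phi_y$.
\end{proof}

\begin{theorem}\label{main}
Let $n\le\omega$. If the slices $\Ps_k$, $1\le k<n$, are familial, and in
particular if they are strongly regular, then $\Comp_n$ is a presheaf
topos.
\end{theorem}

\begin{proof}
We spell out the glueing argument of \cite{CJ}. We have $\Comp_0=\Set$.
Suppose that $n\geq 1$ is finite and that $\Comp_{n-1}$ is the category of
presheaves on a small category $\mathbb B_{n-1}$. By Theorem \ref{limits},
$G=\Par\F_{n-1}$ preserves connected limits. Write $G=\coprod_iG_i$, where
the $G_i$ are the fibres over the value of $G$ at the terminal object. Each
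$G_i$ preserves connected limits and the terminal object, hence all small
limits. By the special adjoint functor theorem it is represented by a
presheaf $K_i$.

Form $\mathbb B_n$ by adding to $\mathbb B_{n-1}$ one object for each $i$,
with $\mathbb B_n(\beta,i)=K_i(\beta)$ for $\beta\in\mathbb B_{n-1}$, and
with no other new arrows except identities. A presheaf on $\mathbb B_n$
consists of a presheaf $\C'$ on $\mathbb B_{n-1}$, sets $S_i$, and maps
$S_i\to\Hom(K_i,\C')=G_i(\C')$. So the category of these presheaves is
equivalent to $\Set\downarrow G=\Comp_n$.

Truncation of computads corresponds to restriction of presheaves. Hence
$\omega$-computads are presheaves on $\bigcup_n\mathbb B_n$.
\end{proof}

\begin{cor}[\cite{B}]
Strict $2$-computads, $3$-computads for Gray-categories, and $k$-computads
for weak $n$-categories with $k\le n$ form presheaf toposes. So do
computads of any dimension for weak $\omega$-categories or for a free
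operad.
\end{cor}

\begin{proof}
The relevant slices are listed in Section \ref{slices}.
\end{proof}

This completes the proof of the main result. For the converse we follow
the method of \cite[Theorem 5.3]{B}. The assumption on $A_0$ is not stated
there, but is used in the proof. We need the following theorem of Carboni
and Johnstone \cite[Section 4]{CJ}, in the form recalled in
\cite[Section 2.1]{H}: if $\mathcal E$ has a terminal object,
$G:\mathcal E\to\Set$ is a functor and $\Set\downarrow G$ is a presheaf
topos, then $\mathcal E$ is a presheaf topos and $G$ is familial.

\begin{theorem}\label{converse}
Let $n$ be finite. Suppose that $A$ is normalised, in the sense that $A_0$
is the identity monad and $\Ps_k(\emptyset)$ is a point for
$1\le k\le n-2$. Then $\Comp_n$ is a presheaf topos if and only if
$\Ps_1,\dots,\Ps_{n-1}$ are familial.
\end{theorem}

\begin{proof}
One implication is Theorem \ref{main}. Suppose that $\Comp_n$ is a presheaf
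topos, and let $1\le k\le n-1$. Repeated use of the theorem just quoted
shows that $\Par\F_k$ is familial.

Let $\mathcal O$ be the $(k-1)$-computad with one generator of dimension
$0$ and no others. The hypotheses give $\F_{k-1}\mathcal O=1$, by induction
on the dimension. So every set $S$ defines a $k$-computad $(\mathcal O,S)$,
and
\[
\Par\F_k(\mathcal O,S)=\Ps_k(S)^2,\qquad
\Hom\bigl((\C',K),(\mathcal O,S)\bigr)=\Hom(\C',\mathcal O)\times S^K .
\]
It follows that $\Ps_k\times\Ps_k$ is familial. For $o\in\Ps_k(*)$, the
fibre of $\Ps_k$ over $o$ is a retract of the fibre of $\Ps_k\times\Ps_k$
over $(o,o)$. A retract of a representable functor on $\Set$ is
representable, so $\Ps_k$ is familial.
\end{proof}

\begin{cor}[Makkai--Zawadowski \cite{MZ}]
For finite $n\ge3$, strict $n$-computads do not form a presheaf topos.
\end{cor}

\begin{proof}
Apply the theorem to Example \ref{strict}.
\end{proof}

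In \cite{B} the converse is stated with ``strongly regular'' in place of
``familial''. The following example shows that the change is needed. It
combines the desymmetrisation of \cite{BatEH} with a known familial theory
which is not strongly regular (see \cite{CJ2,L}).

\begin{example}
Let $Q$ be the symmetric operad, indexed by finite sets, for monoids with
an operation $x\mapsto\bar x$ such that $\bar{\bar x}=x$ and
$\overline{xy}=\bar y\,\bar x$. Its monad $S\mapsto\coprod_m(2\times S)^m$
is familial. If it were strongly regular, it would have a monad morphism to
the free monoid monad, which comes from the terminal nonsymmetric operad.
The first equation would force $\bar x\mapsto x$. By the second, $xy$ would
go to a word $\ell$ with $\ell(x,y)=\ell(y,x)$. Such a word is empty, which
contradicts the unit law.

Let $A$ agree with $D$ up to dimension $1$, let its $2$-operations of arity
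$T$ be the elements of $Q(T_2)$, and let it have only the unit operation in
each higher dimension. Under substitution of pasting schemes, the $2$-cells
of the result are the disjoint union of the $2$-cells of the pieces. So the
composition of $Q$ makes $A$ an operad. Its first slice is the free monoid
monad.

A $\Ps_2$-algebra is a set $V$ with maps $\rho_T:Q(T_2)\times V^{T_2}\to V$
compatible with the unit and with substitution. Every $Q$-algebra gives
one. Conversely, let the $\rho_T$ be given. If $T$ is a single $2$-cell with
whiskers, then substituting empty paths for the whiskers shows that the
unit of $Q$ acts by the identity under $\rho_T$. Let $T$ now be any scheme
with $m$ two-dimensional cells, numbered so that the numbers increase down
each column. Then $T$ is obtained from the single column of $m$ cells by
substituting whiskered cells in that order (or a path, if $m=0$). Hence
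$\rho_T$ is the action $\rho_m$ of that column, transported along the
numbering. For a horizontal row every numbering is allowed, so $\rho_m$ is
$\Sigma_m$-invariant. Substituting columns into columns now shows that the
$\rho_m$ form a $Q$-algebra structure, which induces all the $\rho_T$.

Thus $\Ps_2$ is the monad of $Q$. The operad $A$ satisfies the
normalisation hypotheses of Theorem \ref{converse} for $n=3$, and its
$3$-computads form a presheaf topos by Theorem \ref{main}, although $\Ps_2$
is not strongly regular.
\end{example}

\begin{thebibliography}{99}

\bibitem{BatN} M.A. Batanin, Monoidal globular categories as a natural
environment for the theory of weak $n$-categories, \emph{Adv. Math.} 136
(1998), 39--103.

\bibitem{BatC} M.A. Batanin, Computads for finitary monads on globular
sets, \emph{Contemp. Math.} 230 (1998), 37--57.

\bibitem{B} M.A. Batanin, Computads and slices of operads,
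arXiv:math/0209035 (2002).

\bibitem{BatEH} M.A. Batanin, The Eckmann--Hilton argument and higher
operads, \emph{Adv. Math.} 217 (2008), 334--385.

\bibitem{CJ} A. Carboni, P.T. Johnstone, Connected limits, familial
representability and Artin glueing, \emph{Math. Structures Comput. Sci.} 5
(1995), 441--459.

\bibitem{CJ2} A. Carboni, P.T. Johnstone, Corrigenda for `Connected limits,
familial representability and Artin glueing', \emph{Math. Structures
Comput. Sci.} 14 (2004), 185--187.

\bibitem{DFMRV} C.J. Dean, E. Finster, I. Markakis, D. Reutter, J. Vicary,
Computads for weak $\omega$-categories as an inductive type,
arXiv:2208.08719.

\bibitem{FM} S. Forest, S. Mimram, Free precategories as presheaf
categories, arXiv:2211.16099.

\bibitem{Gau} N.D. Gautam, The validity of equations of complex algebras,
\emph{Arch. Math. Logik Grundlagenforsch.} 3 (1957), 117--124.

\bibitem{Gr} R. Griffiths, Higher categories and slices of globular
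operads, arXiv:2305.15229.

\bibitem{Gu} L. Guetta, Polygraphs and discrete Conduch\'e
$\omega$-functors, \emph{Higher Structures} 4 (2020), no.~2.

\bibitem{H} S. Henry, Non-unital polygraphs form a presheaf category,
\emph{Higher Structures} 3 (2019), no.~1; arXiv:1711.00744.

\bibitem{Kelly} G.M. Kelly, A unified treatment of transfinite
constructions for free algebras, free monoids, colimits, associated
sheaves, and so on, \emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{L} T. Leinster, \emph{Higher Operads, Higher Categories}, London
Math. Soc. Lecture Note Ser. 298, Cambridge University Press, 2004.

\bibitem{MZ} M. Makkai, M. Zawadowski, The category of $3$-computads is not
cartesian closed, \emph{J. Pure Appl. Algebra} 212 (2008);
arXiv:0710.5202.

\bibitem{St} R. Street, Limits indexed by category-valued $2$-functors,
\emph{J. Pure Appl. Algebra} 8 (1976), 149--181.

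\end{thebibliography}

\end{document}
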